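\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\p}{\partial}
\newcommand{\ti}{\widetilde}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Cascade of phase shifts: optimal range and lifespan]
{Cascade of phase shifts for the supercritical semiclassical Hartree
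equation: optimal range and lifespan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the semiclassical Hartree equation with kernel
$\lambda|x|^{-\g}$ and data focusing at a point, in the supercritical
regime. A WKB approximation reaching the final boundary layer was known
for $n\ge4$ and $\max(1,n/2-2)<\g\le n-2$. We prove it, with a rate, in
every dimension and for all $0<\g<n$, provided $\lambda>0$ or $\g\le n-2$.
It holds on the whole lifespan of the limit hydrodynamical system.
For $n\ge3$ the proviso is necessary: without it, the approximation
fails for generic smooth data. For long range kernels, which include the
three-dimensional Schr\"odinger--Poisson equation, the final layer has a new
size. We also prove finite-time breakdown of the limit system without
radial symmetry.
\end{abstract}
\maketitle

\section{Introduction}
We are concerned with the limit $\eps\to0$ in
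\begin{equation}\label{eq:H}
 i\eps\p_tu^\eps+\frac{\eps^2}2\Delta u^\eps
 =\lambda\eps^\al(K*|u^\eps|^2)u^\eps,\qquad
 u^\eps(0,x)=a_0(x)e^{-i\frac{|x|^2}{2\eps}},
\end{equation}
where $x\in\R^n$, $K(x)=|x|^{-\g}$ and $0<\g<n$. All rays of the free
equation meet at $(t,x)=(1,0)$. If $\al$ is small, the nonlinearity
acts before they do. Carles \cite{Ca} discovered, for the cubic
Schr\"odinger equation, that the solution then acquires new phases in
infinitely many boundary layers, which accumulate at a \emph{final layer}.
Masaki \cite{Ma} established this cascade for \eqref{eq:H}. He also
described the solution for $t\le1-\eps^{\al/\g}/T$, with $T$
given by a local existence theorem. His hypotheses are $0<\al<\g$ and
\begin{equation}\label{eq:old}
 n\ge4,\qquad\max(1,n/2-2)<\g\le n-2.
\end{equation}
The bounds $n/2-2<\g\le n-2$ are inherited from the WKB analysis of
\cite{CM}; see also \cite{AC}. More singular kernels have been treated in
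the weakly nonlinear regime \cite{Mo}, and the case $\al=\g=1$ has been
studied with a modified initial phase \cite{CMS}. To our knowledge, the
range \eqref{eq:old} has not been enlarged. It contains no kernel in
dimension $n\le3$.

Our purpose is to find out for which kernels, and for how long, the
approximation is valid.

\begin{assumption}\label{as}
Let $n\ge1$, $0<\g<n$, $\lambda\in\R\setminus\{0\}$ and
$a_0\in H^\infty(\R^n)$. The exponent $\al$ lies in the range given by
the following table, which also defines $\delta$ and $F_0$.
\[
\begin{array}{c|c|c|c}
 &\text{range of }\al&\delta&F_0(\tau)\\ \hline
 \g>1&0<\al<\g&\eps^{\al/\g}&\tau^{\g-1}/(\g-1)\\
 \g=1&0<\al\le1&\al\eps^\al|\log\eps|&1\\
 \g<1&0<\al<1&\eps^\al&1/(1-\g)
\end{array}
\]
\end{assumption}

The number $\delta$ will be the size of the final layer. Put $h=\eps/\delta$.
The range of $\al$ is exactly the one in which $\delta\to0$ and $h\to0$.
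As in \cite{Ca,Ma}, but with this choice of $\delta$, we write
\begin{equation}\label{eq:conf}
 u^\eps(t,x)=\frac{e^{i\frac{|x|^2}{2\eps(t-1)}}}{(1-t)^{n/2}}\,
 \psi^\eps(\tau,y),\qquad\tau=\frac\delta{1-t},\quad y=\frac x{1-t}.
\end{equation}
Then \eqref{eq:H} becomes
\begin{equation}\label{eq:psi}
 ih\p_\tau\psi^\eps+\frac{h^2}2\Delta\psi^\eps
 =\lambda f_\eps(\tau)(K*|\psi^\eps|^2)\psi^\eps,\qquad\psi^\eps(\delta)=a_0,
\end{equation}
with $f_\eps=\kappa\tau^{\g-2}$ and $\kappa=\eps^\al\delta^{-\g}$.
We consider solutions with $\psi^\eps$ continuous in $H^\infty$. They are
unique by an $L^2$ estimate, since $K\in L^1+L^\infty$. We have
$\kappa=1$ if $\g>1$, and $\kappa\to0$ if $\g\le1$. In all cases
$F_\eps(\tau):=\int_\delta^\tau f_\eps$ is bounded on $[\delta,T]$
uniformly in $\eps$, and $F_\eps\to F_0$ locally uniformly on $(0,\infty)$.

For $U=(a,\phi)$, with $a$ complex and $\phi$ real, let
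\[
 N_f(U)=\Big(-\nabla\phi\cdot\nabla a-\tfrac12a\Delta\phi,\
 -\tfrac12|\nabla\phi|^2-\lambda fK*|a|^2\Big),\qquad
 \cL U=\big(\tfrac i2\Delta a,0\big).
\]
The map $N_f$ is quadratic, so
$N_f(U+W)=N_f(U)+N_f'(U)W+N_f(W)$. Following Grenier \cite{Gr}, we obtain
a solution $\psi^\eps=ae^{i\phi/h}$ of \eqref{eq:psi} by solving
\begin{equation}\label{eq:gren}
 \p_\tau U=N_{f_\eps}(U)+h\cL U,\qquad U(\delta)=(a_0,0).
\end{equation}
The approximate solution is built from $U^\eps=(b^\eps,\phi^\eps)$ and
$U_1^\eps=(b_1^\eps,\phi_1^\eps)$, which solve a pressureless Euler system and
its linearization:
\begin{align}
 \p_\tau U^\eps&=N_{f_\eps}(U^\eps),&U^\eps(\delta)&=(a_0,0),\label{eq:cl}\\
 \p_\tau U_1^\eps&=N'_{f_\eps}(U^\eps)U_1^\eps+\cL U^\eps,&
 U_1^\eps(\delta)&=0.\label{eq:lin}
\end{align}
With $V_0=K*|a_0|^2$ and $f_0=F_0'$, the \emph{limit system} for
$U_0=(b_0,\phi_0)$ is
\begin{equation}\label{eq:lim}
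 \p_\tau U_0=N_{f_0}(U_0),\qquad U_0(0)=(a_0,-\lambda F_0(0)V_0).
\end{equation}

\subsection{Main result I}
Let $\Lambda=(-\Delta)^{1/2}$ and $\mu=(n-\g)/2$, so that
$K*\rho=c_\g\Lambda^{-2\mu}\rho$ with $c_\g>0$. For $s>n/2$ we set
\[
 Y^s=\dot H^\mu\cap\dot H^s,\qquad
 \norm\phi_{Y^s}^2=\norm{\Lambda^\mu\phi}_{L^2}^2+\norm{\Lambda^s\phi}_{L^2}^2,
 \qquad Z^s=H^s\times Y^{s+2}.
\]
The exponent $\infty$ denotes the intersection over all $s$. We also use
\[
 |J^\eps|^s=e^{i\frac{|x|^2}{2\eps(t-1)}}\big((1-t)\Lambda\big)^s
 e^{-i\frac{|x|^2}{2\eps(t-1)}},\qquad
 m(t)=\int_0^t\frac{dt'}{(1-t')^\g}.
\]

\begin{theorem}\label{thm:1}
Let Assumption \ref{as} hold, and suppose that
\begin{equation}\label{eq:hyp}
 \lambda>0\quad\text{or}\quad\g\le n-2.
\end{equation}
Then \eqref{eq:lim} has a unique maximal solution
$U_0\in C([0,T^*);Z^\infty)$, with $0<T^*\le\infty$. For every
$T\in(0,T^*)$ and all small $\eps$, the following hold.
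\begin{enumerate}
\item The solutions $U^\eps$ and $U^\eps_1$ exist on $[\delta,T]$ and are
bounded in $Z^\infty$ uniformly in $\eps$. Moreover, $U^\eps\to U_0$ in
$Z^\infty$, locally uniformly on $(0,T]$.
\item The solution $u^\eps$ exists for $0\le t\le1-\delta/T$. On this
interval, for all $s\ge0$,
\begin{equation}\label{eq:main}
 \Big\lVert|J^\eps|^s\Big(u^\eps e^{-i\Phi^\eps}
 -\frac{A^\eps}{(1-t)^{n/2}}e^{i\frac{|x|^2}{2\eps(t-1)}}\Big)\Big\rVert_{L^2}
 \le C_s\,\frac\eps\delta,
\end{equation}
where $\Phi^\eps=h^{-1}\phi^\eps(\tau,y)$ and
$A^\eps=(b^\eps e^{i\phi_1^\eps})(\tau,y)$.
\item There are functions $\Theta_j(t,y)$ independent of $\eps$ and $\al$,
with $\Theta_1=-\lambda m(t)V_0$, such that on the same interval, for all
$J\ge1$ and $s>n/2$,
\begin{equation}\label{eq:casc}
 \Big\lVert h^{-1}\phi^\eps(\tau)-\sum_{1\le j<J}\eps^{\al j-1}\Theta_j(t)
 \Big\rVert_{Y^s}\le C_{s,J}\,\frac{\eps^{\al J-1}m(t)^J}{(1-t)^{J-1}}.
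\end{equation}
\end{enumerate}
\end{theorem}

For $\al<1$, the single phase $\phi^\eps$ takes the place of the three
families of correctors used in \cite{Ma}. For $1\le\al<\g$ the profiles
can be chosen independent of $\eps$. This gives the main theorem of
\cite{Ma} in its original form, with $Y^s$ as the space for the phases.

\begin{corollary}\label{cor}
In Theorem \ref{thm:1}, let $1\le\al<\g$. Let
$(b_{\rm equ},\phi_{\rm equ})$ solve $\p_\tau W=N_{f_0}'(U_0)W+\cL U_0$, with
$W(0)=0$ if $\al>1$ and $W(0)=(0,\lambda V_0/(\g-1))$ if $\al=1$. Then, for
every $T<T^*$, \eqref{eq:main} holds with
\[
 \Phi^\eps=h^{-1}\phi_0(\tau,y),\qquad A^\eps=(b_0e^{i\phi_{\rm equ}})(\tau,y),
\]
and with right-hand side $C_s(h+\delta)$ if $\al=1$, and
$C_s(h+\delta+\eps^{\al-1})$ if $\al>1$. Moreover, there are
$\varphi_j\in Y^\infty$ such that
$\phi_0=\sum_{j<J}\tau^{\g j-1}\varphi_j+O(\tau^{\g J-1})$ in $Y^\infty$ for all $J$.
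\end{corollary}

\subsection{Main result II}
We next ask whether \eqref{eq:hyp} and the restriction $T<T^*$ are needed.
We say that $\psi^\eps$ has \emph{WKB form up to time $T$} if, along some
sequence $\eps\to0$, it exists on $[\delta,T]$ and equals
$a^\eps e^{iS^\eps/h}$, with $S^\eps$ real and
\[
 \sup_\eps\sup_{\delta\le\tau\le T}
 \big(\norm{a^\eps}_{H^s}+\norm{\nabla S^\eps}_{W^{s,\infty}}\big)<\infty
 \quad\text{for all }s.
\]
No equation is imposed on $S^\eps$. Theorem \ref{thm:1} gives WKB form up to
every $T<T^*$.

\begin{theorem}\label{thm:2}
Let $\lambda<0$ and $\max(1,n-2)<\g<n$. There is a dense $G_\delta$ subset of
$H^\infty$ such that, for every $a_0$ in it and every $T>0$, the system
\eqref{eq:lim} has no solution in $C([0,T];Z^\infty)$, and $\psi^\eps$ does
not have WKB form up to time $T$ for any $\al\in(0,\g)$.
\end{theorem}

Thus, \emph{for $n\ge3$, the WKB approximation reaches the final layer for
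all $a_0\in H^\infty$ if and only if \eqref{eq:hyp} holds}. Choi and Jeong
\cite{CJ} observed the linear ill-posedness of the attractive pressureless
Euler--Riesz system for $\g>n-2$, and expected a nonlinear counterpart.
Theorem \ref{thm:2} gives one for the present Cauchy problem.

\begin{theorem}\label{thm:3}
Under the hypotheses of Theorem \ref{thm:1}, let $a_0\not\equiv0$.
\begin{enumerate}
\item If $\g\le1$, then $T^*<\infty$ and
$1/T^*=F_0\sup_{y\in\R^n,\,|e|=1}\lambda\p_e^2V_0(y)$.
\item If $\g>1$, then $T^*<\infty$ in each of the cases $\lambda<0$,
$\g\le2$, and $|y|a_0\in L^2$.
\item If $T^*<\infty$ and $\{a_0\ne0\}$ is dense in $\R^n$, then $\psi^\eps$
has WKB form up to time $T$ if and only if $T<T^*$.
\end{enumerate}
\end{theorem}

In \cite{Ma}, breakdown is proved for radial data and $\g=n-2$, when
$\lambda<0$ or $n=4$, using \cite{ELT}.

Section \ref{sec:sum} describes the resulting cascade and what remains
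open. Section \ref{sec:pre} contains the basic energy estimate. Theorem
\ref{thm:1} and Corollary \ref{cor} are proved in Section \ref{sec:1},
Theorem \ref{thm:2} in Section \ref{sec:2}, and Theorem \ref{thm:3} in
Section \ref{sec:3}.

\section{Summary}\label{sec:sum}
\subsection{Cascade of phase shifts}
The $J$-th boundary layer is the region where the right-hand side of
\eqref{eq:casc} reaches order one.

\smallbreak
$\bullet$ \textbf{Short range kernels, $\g>1$.} Near $t=1$, $m(t)$ is of order
$(1-t)^{1-\g}$. For $\al J>1$ we find the layers
$1-t\sim\eps^{(\al J-1)/(\g J-1)}$ of \cite{Ca,Ma}. They accumulate at
$\eps^{\al/\g}$.

\smallbreak
$\bullet$ \textbf{Long range kernels, $\g<1$.} Now $m$ is bounded. The
layers are $1-t\sim\eps^{(\al J-1)/(J-1)}$ for $\al J>1$, and they accumulate at
$\eps^\al\gg\eps^{\al/\g}$. In the variable $\tau$, the interaction
reduces to an impulse at $\tau=0$, after which the motion is free. Its first
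caustic occurs at the explicit time $T^*$.

\smallbreak
$\bullet$ \textbf{The case $\g=1$.} The picture is the same as for
$\g<1$, with logarithmic corrections. The final layer has size
$\eps^\al|\log\eps|$. Even for $\al=\g=1$ the problem on this layer is
semiclassical, with $h=1/|\log\eps|$.

\subsection{After the final layer, and other open cases}
We do not describe the solution for $\tau\ge T^*$. Theorems \ref{thm:1} and
\ref{thm:2} cover all $(n,\g,\lambda)$ except those with $n\le2$, $\g\le1$ and
$\lambda<0$. We do not know whether $T^*<\infty$ when $\lambda>0$, $\g>2$ and
$|y|a_0\notin L^2$.

\section{Preliminary results}\label{sec:pre}
\subsection{Properties of the space $Y^s$}
We write $\norm\cdot$ for the $L^2$ norm and
$|u|_j=\norm{\langle\xi\rangle^j\hat u}_{L^1}$. Since $0<\mu<n/2$, the
Cauchy--Schwarz inequality gives
$\norm u_{W^{j,\infty}}\lesssim|u|_j\lesssim\norm u_{Y^s}$ for $s>n/2+j$.
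The spaces $Y^s$ decrease with $s$, we have $H^s\subset Y^s$, and
$\nabla$ maps $Y^{s+1}$ to $Y^s$.

\begin{lemma}\label{lem:prod}
The following estimates hold:
\begin{align}
 \norm{\Lambda^r(uw)}&\lesssim|u|_0\norm{\Lambda^rw}+|w|_0\norm{\Lambda^ru}
 &&(r\ge0),\label{eq:p1}\\
 \norm{[\Lambda^r,u]w}&\lesssim|u|_1\norm{\Lambda^{r-1}w}+|w|_0\norm{\Lambda^ru}
 &&(r\ge1),\label{eq:p2}\\
 \norm{\Lambda^r(uw)-u\Lambda^rw-w\Lambda^ru}_{H^1}
 &\lesssim|u|_1\norm w_{H^r}+|w|_1\norm u_{H^r}&&(r\ge1),\label{eq:p3}\\
 \norm{K*\rho}_{Y^{s+2\mu}}&\lesssim\norm\rho_{L^1}+\norm\rho_{H^s}
 &&(s>n/2).\label{eq:p4}
\end{align}
In particular, $Y^s$ is an algebra and acts on $H^s$ by multiplication.
\end{lemma}
\begin{proof}
The first three follow from Young's convolution inequality and the bounds
\begin{gather*}
 |\xi+\eta|^r\lesssim|\xi|^r+|\eta|^r,\qquad
 \big||\xi+\eta|^r-|\eta|^r\big|\lesssim|\xi||\eta|^{r-1}+|\xi|^r,\\
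 \big||\xi+\eta|^r-|\xi|^r-|\eta|^r\big|
 \lesssim\min(|\xi|,|\eta|)\max(|\xi|,|\eta|)^{r-1}.
\end{gather*}
For \eqref{eq:p4}, use
$\norm{\Lambda^{-\mu}\rho}\lesssim\norm{\hat\rho}_{L^\infty}+\norm\rho$.
\end{proof}

We also need the classical Gagliardo--Nirenberg--Moser inequality
\begin{equation}\label{eq:moser}
 \norm{\p^\beta u\,\p^{\beta'}w}_{L^2}\lesssim
 \norm u_{L^\infty}\norm w_{H^k}+\norm w_{L^\infty}\norm u_{H^k},
 \qquad|\beta|+|\beta'|=k.
\end{equation}
It holds on balls, and on $\R^n$ with $\dot H^k$ in place of $H^k$.

From now on, $O(\cdot)$ applied to an amplitude or a phase means a bound in
every $H^s$ or $Y^s$, respectively, uniform in $\tau$ and $\eps$.

\subsection{Basic existence and approximation result}
Let $0\le\delta<T\le T_0$ and $h\in[0,1]$. Let $f=\kappa\tau^{\g-2}$, where
$\kappa\ge0$, $\kappa=1$ if $\g>2$, and $\int_\delta^Tf\le C_0$. Define
\[
 (g_1,g_2)=(f,1)\ \text{ if }\g\le2,\qquad(g_1,g_2)=(1,1/f)\ \text{ if }\g>2.
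\]
Both weights are nonincreasing, $g_1=fg_2$, and $g_2\gtrsim1$. For
$R=(R_a,R_\phi)$ put
\[
 [R]_s=\int_\delta^T\Big((1+g_1^{1/2})\norm{R_a}_{H^s}
 +g_2^{1/2}\norm{R_\phi}_{Y^{s+2}}\Big)d\tau.
\]
Note that $\tau^{\g-1}\lesssim g_2^{-1/2}$ if $\g>1$, and that
\begin{equation}\label{eq:crit}
 R_a=O(\eta),\quad R_\phi=O\big(\eta(f+g_2^{-1/2})\big)
 \quad\Longrightarrow\quad[R]_s\lesssim\eta.
\end{equation}
Given $\ti U=(\ti a,\ti\phi)$ and $\theta\in\{0,1\}$, we consider the problem
\begin{equation}\label{eq:W}
 \p_\tau W=N_f'(\ti U)W+\theta N_f(W)+h\cL W+R,\qquad W(\delta)=0.
\end{equation}

\begin{proposition}\label{prop}
Assume \eqref{eq:hyp} and put $s_0=n+3$. Let $\ti U\in C([\delta,T];Z^\infty)$
and $[R]_s<\infty$ for all $s$. There is $\eta_0>0$ such that, if
$\theta[R]_{s_0}\le\eta_0$, then \eqref{eq:W} has a unique solution
$W=(a,\phi)\in C([\delta,T];Z^\infty)$, and
\begin{equation}\label{eq:est}
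 \sup_{\delta<\tau\le T}\big(\norm a_{H^{s-1}}+g_2^{1/2}\norm\phi_{Y^{s+1}}\big)
 \le C_s[R]_s\qquad(s\ge s_0).
\end{equation}
Apart from $n,\g,\lambda$, the constant $C_s$ depends only on $s$, $T_0$, $C_0$
and $\sup_\tau\norm{\ti U}_{Z^{s+1}}$, and $\eta_0$ only on these quantities
for $s=s_0$.
\end{proposition}

The top-order cancellation used below for $\g>n-2$ was found by Choi, Jung and
Lee \cite{CJL} for the Euler--Riesz system, that is, for real $a$, $h=0$ and
constant $f$. The weight $1/f$ is the one used by Carles \cite{Ca}. For
$\g\le2$ we put the weight on the amplitude instead, and recover the
unweighted amplitude with the loss of one derivative.

\begin{proof}
\textbf{Step 1: the energy inequality.} Let $\sigma=\min(\mu,1)$,
$\sX=\norm a_{H^s}$ and $\sY=\norm\phi_{Y^{s+1+\sigma}}$. Assume for the
moment that
\begin{equation}\label{eq:boot}
 \theta\big(\norm a_{H^{s_0-1}}+\norm\phi_{Y^{s_0+1}}\big)\le1.
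\end{equation}
Put $w=\nabla\phi$, $\ti v=\nabla\ti\phi$, $v=\ti v+\theta w$,
$A=\ti a+\theta a$ and $q=2\Re(\overline{\ti a}a)+\theta|a|^2$. Then
\begin{align*}
 \p_\tau a+v\cdot\nabla a+\tfrac12A\dv w
 &=\tfrac{ih}2\Delta a-w\cdot\nabla\ti a-\tfrac12a\dv\ti v+R_a,\\
 \p_\tau\phi&=-\ti v\cdot w-\tfrac\theta2|w|^2-\lambda fK*q+R_\phi,\\
 \p_\tau w+v\cdot\nabla w&=-w\cdot\nabla\ti v-\lambda f\nabla K*q+\nabla R_\phi.
\end{align*}
By \eqref{eq:boot} we have $|v|_1+|A|_1\lesssim1$ and
$\norm q_{L^1}+\norm q_{H^s}\lesssim\sX$. The operator $i\Delta$ is
skew-adjoint and does not contribute. Integrating the transport term by parts
and using Lemma \ref{lem:prod}, we get
\begin{align}
 \tfrac d{d\tau}\norm a_{H^{s-1}}^2
 &\lesssim\norm a_{H^{s-1}}\big(\norm a_{H^{s-1}}+\sY+\norm{R_a}_{H^s}\big),
 \label{eq:e1}\\
 \tfrac d{d\tau}\norm a^2&\lesssim\sX\big(\sX+\sY+\norm{R_a}_{H^s}\big),
 \label{eq:e2}\\
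 \tfrac d{d\tau}\norm{\Lambda^\mu\phi}^2
 &\lesssim\sY\big(\sY+f\sX+\norm{R_\phi}_{Y^{s+2}}\big).\label{eq:e3}
\end{align}
At top order, \eqref{eq:p2} and \eqref{eq:boot} give
\[
 \norm{[\Lambda^s,v]\cdot\nabla a}+\norm{[\Lambda^s,A]\dv w}\lesssim\sX+\sY,
 \qquad\norm{[\Lambda^{s+\sigma},v]\cdot\nabla w}\lesssim\sY.
\]
Hence, with $I=\Re\int\overline A\,\Lambda^sa\,\Lambda^s\dv w\,dy$,
\begin{align}
 \tfrac d{d\tau}\norm{\Lambda^sa}^2
 &\le-I+C\sX\big(\sX+\sY+\norm{R_a}_{H^s}\big),\label{eq:e4}\\
 \tfrac d{d\tau}\norm{\Lambda^{s+\sigma}w}^2
 &\le-2\lambda f\langle\Lambda^{s+\sigma}\nabla K*q,\Lambda^{s+\sigma}w\rangle
 +C\sY\big(\sY+\norm{R_\phi}_{Y^{s+2}}\big).\label{eq:e5}
\end{align}

If $\g\le n-2$, then $\sigma=1\le\mu$. Both $I$ and the scalar product in
\eqref{eq:e5} are $O(\sX\sY)$, by \eqref{eq:p4}. In this case we set $c=1$.

If $\g>n-2$, then $\sigma=\mu$ and $\lambda>0$. The first term on the right of
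\eqref{eq:e5} equals $2\lambda c_\g f\langle\Lambda^sq,\Lambda^s\dv w\rangle$.
By \eqref{eq:p3} and $\ti a\in H^{s+1}$,
\[
 \norm{\Lambda^sq-2\Re(\overline A\Lambda^sa)}_{H^1}\lesssim\sX.
\]
Integrating the error by parts, we see that this term is
$4\lambda c_\g fI+O(f\sX\sY)$. In this case we set $c=4\lambda c_\g>0$.

Now define
\[
 E_s=\norm a_{H^{s-1}}^2+cg_1\big(\norm a^2+\norm{\Lambda^sa}^2\big)+g_2\sY^2.
\]
The derivatives of the weights are nonpositive. When $\g>n-2$, the two terms
containing $I$ cancel, because $g_1=fg_2$. Moreover,
$g_1\sX\sY=fg_2\sX\sY\lesssim f^{1/2}E_s$. So \eqref{eq:e1}--\eqref{eq:e5} give
\begin{equation}\label{eq:E}
 E_s'\le C(1+f^{1/2})E_s+CE_s^{1/2}
 \big((1+g_1^{1/2})\norm{R_a}_{H^s}+g_2^{1/2}\norm{R_\phi}_{Y^{s+2}}\big).
\end{equation}

\textbf{Step 2: the initial time.} We claim that $E_s\to0$ as
$\tau\downarrow\delta$. This needs proof only if $\delta=0$ and $\kappa>0$, in
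which case $\g>1$. Let $W$ be a solution bounded in $Z^\infty$. The first
equation gives $\sX\lesssim\tau+\int_0^\tau\norm{R_a}_{H^s}$. Substituting the
integrated equation for $\phi$ into itself $k\ge\g$ times gives
$\sY\lesssim\tau^{\g-1}+\int_0^\tau\norm{R_\phi}_{Y^{s+k+2}}$. Since the weights
are nonincreasing, $g_j^{1/2}(\tau)\int_0^\tau r\le\int_0^\tau g_j^{1/2}r$ for
any $r\ge0$. Also $g_1^{1/2}\tau\to0$ and $g_2^{1/2}\tau^{\g-1}\to0$. The claim
follows.

We have $\int_\delta^Tf^{1/2}\le(T_0C_0)^{1/2}$, so Gronwall's lemma gives
\eqref{eq:est} as long as \eqref{eq:boot} holds. For small $\eta_0$, the case
$s=s_0$ and a continuity argument show that \eqref{eq:boot} persists on
$[\delta,T]$.

\textbf{Step 3: existence and uniqueness.} Apply the Fourier projection onto
$\{|\xi|\le\ell\}$ to the right-hand side of \eqref{eq:W}. This gives an
ordinary differential equation in the range of the projection, with
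coefficients integrable in time. The projection is self-adjoint and commutes
with $\Lambda$, so Steps 1 and 2 apply uniformly in $\ell$. The solutions are
therefore bounded in $Z^\infty$ on $[\delta,T]$ and equicontinuous in time. A
subsequence converges locally uniformly with all space derivatives. The
nonlocal term passes to the limit, since $q$ is bounded in $L^1\cap L^\infty$
and $K$ vanishes at infinity. The limit solves \eqref{eq:W} and satisfies
\eqref{eq:est}, and it is continuous in $Z^\infty$ by the equation.

If $W_1$ and $W_2$ are two solutions, then $W_2-W_1$ solves \eqref{eq:W} with
$\ti U$ replaced by $\ti U+\theta W_1$ and $R=0$. Hence it vanishes.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}
\subsection{Strategy}
Call $R=N_f(\ti U)+h\cL\ti U-\p_\tau\ti U$ the \emph{residual} of $\ti U$. If
$W$ solves \eqref{eq:W} with this $R$ and $\theta=1$, then $U=\ti U+W$ solves
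$\p_\tau U=N_f(U)+h\cL U$ with $U(\delta)=\ti U(\delta)$. Proposition
\ref{prop} needs a small residual but not a short interval. We apply it
successively to construct $U_0$, $U^\eps$, and the solution of \eqref{eq:gren}.

\subsection{Existence of the limit solution}
Take $\delta=h=0$, $f=f_0$ and $\ti U\equiv U_0(0)$. If $\g>1$, the phase
component of the residual is $-\lambda f_0V_0$. If $\g\le1$, then $f_0=0$. In
both cases $[R]_s\to0$ as $T\to0$. This gives a unique local solution of
\eqref{eq:lim}. The same argument applies at any positive initial time, so we
obtain the maximal solution.

\begin{lemma}\label{lem:cont}
If $T^*<\infty$, then $\sup_{\tau<T^*}\norm{\nabla\phi_0}_{W^{s,\infty}}=\infty$
for some $s$.
\end{lemma}
\begin{proof}
Suppose not. By its linear transport equation, $b_0$ is bounded in $H^\infty$.
So $K*|b_0|^2$ is bounded in $Y^\infty$. Let $v=\nabla\phi_0$. For integers
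$k\ge\lfloor\mu\rfloor$, \eqref{eq:moser} gives
\[
 \tfrac d{d\tau}\norm{\nabla^kv}\lesssim\norm{\nabla v}_{L^\infty}\norm{\nabla^kv}
 +f_0\norm{\nabla^{k+1}K*|b_0|^2}.
\]
Thus $v$ is bounded in $Y^\infty$, and so is $\phi_0$ by its equation. Then
$U_0$ extends continuously to $T^*$, and hence beyond it. This contradicts
maximality.
\end{proof}

\subsection{Time expansion}
Let $(b,\phi)$ be bounded in $Z^\infty$ on $[\delta,T]$ and solve
$\p_\tau U=N_f(U)$, $U(\delta)=(a_0,0)$. Put $F=\int_\delta^\tau f$ and
$G=\int_\delta^\tau F$. Define $b^{(0)}=a_0$, $\phi^{(0)}=0$ and, for $j\ge1$,
\begin{align*}
 \phi^{(j)}&=-\int_\delta^\tau\Big(\frac12\sum_{k+l=j}
 \nabla\phi^{(k)}\cdot\nabla\phi^{(l)}
 +\lambda f\sum_{k+l=j-1}K*\big(b^{(k)}\overline{b^{(l)}}\big)\Big),\\
 b^{(j)}&=-\int_\delta^\tau\sum_{k+l=j}
 \Big(\nabla\phi^{(k)}\cdot\nabla b^{(l)}+\frac12b^{(l)}\Delta\phi^{(k)}\Big).
\end{align*}

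\begin{lemma}\label{lem:exp}
For every $J\ge1$,
\[
 \phi-\sum_{j<J}\phi^{(j)}=O(FG^{J-1}),\qquad b-\sum_{j<J}b^{(j)}=O(G^J).
\]
\end{lemma}
\begin{proof}
By interpolation,
\[
 \norm{|\nabla\phi|^2}_{Y^s}\lesssim\norm\phi_{Y^s}\norm\phi_{Y^{s+2}}
 \lesssim\norm\phi_{Y^s}.
\]
Gronwall's lemma gives $\phi=O(F)$, and then $b-a_0=O(G)$. This is the case $J=1$.

For $j\ge1$ we have
\[
 \int_\delta^\tau(F^2G^{j-1}+fG^j)\le2FG^j,\qquad\int_\delta^\tau FG^{j-1}\le G^j.
\]
By induction, these inequalities give $\phi^{(j)}=O(FG^{j-1})$ and
$b^{(j)}=O(G^j)$. Now assume the lemma for $J$. Inserting both expansions in the
equation for $\phi$, we find
$\p_\tau(\phi-\sum_{j\le J}\phi^{(j)})=O(F^2G^{J-1}+fG^J)$. This gives the first
estimate for $J+1$. The equation for $b$ then shows
$\p_\tau(b-\sum_{j\le J}b^{(j)})=O(FG^J)$, which gives the second.
\end{proof}

If $\g>1$, the lemma applies to $U_0$ with $\delta=0$. By homogeneity,
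$\phi^{(j)}=\tau^{\g j-1}\varphi_j$. This proves the last claim of Corollary
\ref{cor}, and in particular
\begin{equation}\label{eq:U0}
 b_0=a_0+O(\tau^\g),\qquad
 \phi_0=-\frac{\lambda\tau^{\g-1}}{\g-1}V_0+O(\tau^{2\g-1}).
\end{equation}

\subsection{Asymptotic behavior of the phase-amplitude form solution}
Fix $T<T^*$ and let $f=f_\eps$.

\textbf{Step 1: construction of $U^\eps$.} We use Proposition \ref{prop} with
$h=0$.

If $\g>1$, take $\ti U=U_0-U_0(\delta)+(a_0,0)$. By \eqref{eq:U0},
$\ti U-U_0=O(\delta^{\g-1})$, and both $\ti\phi$ and $\phi_0$ are
$O(\tau^{\g-1})$ on $[\delta,T]$. The residual $R=N_f(\ti U)-N_f(U_0)$ therefore
satisfies
\[
 R_a=O(\delta^{\g-1}),\qquad R_\phi=O\big(\delta^{\g-1}(\tau^{\g-1}+f)\big).
\]
By \eqref{eq:crit}, $[R]_s\lesssim\delta^{\g-1}$.

If $\g\le1$, take $\ti U=U_0-U_0(\delta)+(a_0,-\lambda F_\eps V_0)$. Then
$\ti U-U_0=O(d)$, where $d(\tau)=\delta+|F_\eps(\tau)-F_0|$. Also
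$\ti a-a_0=O(\tau)$. The residual is
\[
 R=N_0(\ti U)-N_0(U_0)-\big(0,\lambda f(K*|\ti a|^2-V_0)\big),
\]
so $R_a=O(d)$ and $R_\phi=O(d+\tau f)$. By the Cauchy--Schwarz inequality and
dominated convergence,
$[R]_s\lesssim\norm d_{L^2(\delta,T)}+\kappa\to0$.

In both cases $\ti U(\delta)=(a_0,0)$. Hence $U^\eps$ exists on $[\delta,T]$ for
small $\eps$, and $U^\eps-\ti U\to0$ uniformly in $Z^\infty$.

\textbf{Step 2: the first corrector.} Apply Proposition \ref{prop} with
$\theta=h=0$, $\ti U=U^\eps$ and $R=\cL U^\eps$. We obtain $U_1^\eps$, with
$b_1^\eps=O(1)$ and $\phi_1^\eps=O(g_2^{-1/2})$. This proves (1).

\textbf{Step 3: the exact solution.} Take $h=\eps/\delta$ and
$\ti U=U^\eps+hU_1^\eps$. The residual is
$h^2\big(N_f(U_1^\eps)+\cL U_1^\eps\big)$, so $[R]_s\lesssim h^2$ by
\eqref{eq:crit}. Thus \eqref{eq:gren} has a solution
$(a,\phi)=U^\eps+hU_1^\eps+O(h^2)$ on $[\delta,T]$. Since $Y^s$ is an algebra
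acting on $H^s$,
\[
 \psi^\eps e^{-i\phi^\eps/h}=a\,e^{i(\phi-\phi^\eps)/h}
 =b^\eps e^{i\phi_1^\eps}+O(h)\quad\text{in }H^\infty.
\]
The transform \eqref{eq:conf} is unitary on $L^2$ and turns $|J^\eps|^s$ into
$\Lambda^s$. This proves (2).

\textbf{Step 4: the cascade.} Apply Lemma \ref{lem:exp} to $U^\eps$. We have
\[
 d\tau=\delta(1-t)^{-2}dt,\qquad f\,d\tau=\eps^\al\delta^{-1}(1-t)^{-\g}dt.
\]
By induction, $\eps^{-\al j}b^{(j)}$ and $\Theta_j:=\eps^{-\al j}\delta\phi^{(j)}$
are functions of $(t,y)$ independent of $\eps$ and $\al$. Moreover,
$F=\eps^\al m(t)/\delta$ and $G\le\tau F=\eps^\al m(t)/(1-t)$. Dividing the
expansion of $\phi^\eps$ by $h$ gives (3). \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Put $f=f_0$ and $\nu=\delta^{\g-1}=\eps^{\al-1}h\le h$. Let $W_1$ and $W_2$
solve
\begin{align*}
 \p_\tau W_1&=N_f'(U_0)W_1+\cL U_0,&W_1(0)&=0,\\
 \p_\tau W_2&=N_f'(U_0)W_2,&W_2(0)&=\big(0,\lambda V_0/(\g-1)\big).
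\end{align*}
They exist on $[0,T]$ by Proposition \ref{prop} with $\theta=0$, applied to
$W_j-W_j(0)$; the sources are admissible by \eqref{eq:crit} and \eqref{eq:U0}.
Their equations give $W_j-W_j(0)=(O(\tau),O(\tau^\g))$. Together with
\eqref{eq:U0}, this shows
\[
 D:=U_0(\delta)+hW_1(\delta)+\nu W_2(\delta)-(a_0,0)
 =\big(O(h\delta),O(h\delta^\g)\big).
\]
Let $\ti W=hW_1+\nu W_2-D$ and $\ti U=U_0+\ti W$. Then $\ti U(\delta)=(a_0,0)$,
and the residual of $\ti U$ is
\[
 R=N_f(\ti W)+h\cL\ti W-N_f'(U_0)D.
\]
On $[\delta,T]$ we have $\ti W=(O(h),O(h\tau^\g+\nu))$. Moreover $\nu^2\le h^2$,
and $\nu^2\le h\delta f$ if $\g>2$. So \eqref{eq:crit} holds with
$\eta=h(h+\delta)$, and the solution of \eqref{eq:gren} is
\[
 U_0+h(W_1+\eps^{\al-1}W_2)+O\big(h(h+\delta)\big).
\]
Finally, $(b_{\rm equ},\phi_{\rm equ})$ equals $W_1+W_2$ if $\al=1$, and $W_1$
if $\al>1$. We conclude as in Step 3.
\end{proof}

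\section{The attractive case with $\g>n-2$}\label{sec:2}
We prove Theorem \ref{thm:2}. Here $0<\mu<1$ and $f=\tau^{\g-2}$ with $\g>1$.
After rescaling $a_0$ we may take $\lambda=-1$. We use Hadamard's principle that
solvability of an elliptic Cauchy problem forces extra regularity of the data;
see \cite{Me} for nonlinear differential systems.

By an \emph{Euler pair} for $a_0$ we mean $(\rho,v)$ with $\rho\ge0$,
$\operatorname{curl}v=0$, $\rho\in L^\infty_\tau(L^1\cap H^s)$ and
$v\in L^\infty_\tau W^{s,\infty}$ for all $s$, such that
\begin{equation}\label{eq:euler}
 \p_\tau\rho+\dv(\rho v)=0,\qquad
 \p_\tau(\rho v)+\dv(\rho v\otimes v)=f\rho\nabla K*\rho,
\end{equation}
with $\rho(0)=|a_0|^2$ and $(\rho v)(0)=0$. A solution of \eqref{eq:lim} gives
the Euler pair $(|b_0|^2,\nabla\phi_0)$.

\begin{lemma}\label{lem:pair}
If $\psi^\eps$ has WKB form up to time $T$, then $a_0$ has an Euler pair on
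$[0,T]$.
\end{lemma}
\begin{proof}
Let $\rho^\eps=|\psi^\eps|^2$,
$j^\eps=h\Im(\overline{\psi^\eps}\nabla\psi^\eps)$ and $v^\eps=\nabla S^\eps$.
The WKB form gives
\[
 j^\eps=\rho^\eps v^\eps+O(h),\qquad
 h^2\Re(\nabla\overline{\psi^\eps}\otimes\nabla\psi^\eps)=j^\eps\otimes v^\eps+O(h).
\]
The conservation laws of \eqref{eq:psi} therefore read
\[
 \p_\tau\rho^\eps+\dv j^\eps=0,\qquad
 \p_\tau j^\eps+\dv(j^\eps\otimes v^\eps)=f\rho^\eps\nabla K*\rho^\eps+O(h).
\]
Since $f$ is integrable, $\rho^\eps$ and $j^\eps$ are equicontinuous in $\tau$.
Along a subsequence they converge locally uniformly with all space derivatives,
while $v^\eps$ converges weakly-$*$. This is enough to pass to the limit in
every term. The initial conditions follow from $\rho^\eps(\delta)=|a_0|^2$ and
$j^\eps(\delta)=O(h)$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $B_r=B(y_0,rr_0)$. Let $(\rho,v)$ be an Euler pair on $[0,2T]$ with
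\begin{equation}\label{eq:M}
 \norm\rho_{L^1}+\norm\rho_{W^{2,\infty}}+\norm v_{W^{2,\infty}}\le M,
\end{equation}
and suppose $\rho\ge1/M$ on $[0,2T]\times B_2$. Then
$\norm{\rho(0)}_{H^k(B_1)}\le C(k,M,T,r_0)$ for every $k$.
\end{lemma}
\begin{proof}
\textbf{Step 1: the phase.} On $[0,2T]\times B_2$ we may divide by $\rho$. This
gives $\p_\tau v+v\cdot\nabla v=f\nabla K*\rho$ and $v(0)=0$. Thus
$v=\nabla\phi$ there, with $\phi=\int_0^\tau(fK*\rho-|v|^2/2)$. By \eqref{eq:M},
$K*\rho$ is bounded in $W^{2,\infty}$, and pointwise
\[
 |\p_\tau v|+|\p_\tau\nabla v|\lesssim|v|+|\nabla v|+f.
\]
Hence
\begin{equation}\label{eq:small}
 \norm\phi_{W^{2,\infty}(B_2)}\lesssim\tau^{\g-1}\lesssim\min(1,f^{1/2}).
\end{equation}

\textbf{Step 2: a Caccioppoli inequality.} Fix $k\ge3$ and $1\le r<r'\le2$. In
Steps 2 and 3, the sign $\lesssim$ allows a factor $C(r'-r)^{-C}$, with $C$
depending on $k,M,T,r_0$. Choose a standard cutoff
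$\chi=\chi_1(\tau)\chi_2(y)$ equal to one on $[0,rT]\times B_r$ and supported in
$[0,r'T)\times B_{(r+r')/2}$.

For $|\beta|=k$, the functions $p=\p^\beta\rho$ and $q=\p^\beta\phi$ satisfy
\[
 \p_\tau p+\dv(pv+\rho\nabla q+e_1)=0,\qquad
 \p_\tau q+v\cdot\nabla q+e_2=fK*p,
\]
where $e_1$ and $e_2$ are the intermediate Leibniz terms of $\p^\beta(\rho v)$
and $\p^\beta|v|^2/2$. By \eqref{eq:moser} and \eqref{eq:small}, with all norms
taken on $B_{r'}$,
\[
 \norm{e_1}_{L^2}\lesssim\norm\phi_{H^k}+f^{1/2}\norm\rho_{H^{k-1}},\qquad
 \norm{e_2}_{H^1}\lesssim f^{1/2}\norm\phi_{H^{k+1}}.
\]
Since $q(0)=0$, we have $\iint\p_\tau(\chi^2pq)=0$. Written out, this is
\begin{multline}\label{eq:cacc}
 \iint\chi^2\big(\rho|\nabla q|^2+fp\,K*p\big)
 =-\iint p\big(q\p_\tau\chi^2+qv\cdot\nabla\chi^2-\chi^2e_2\big)\\
 -\iint\big(\rho q\nabla q\cdot\nabla\chi^2+e_1\cdot\nabla(\chi^2q)\big).
\end{multline}
In the first integral on the right, move one derivative off $p$. Use
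\eqref{eq:small}, and note that $f\gtrsim1$ on the support of $\p_\tau\chi$.
The right-hand side is then
\[
 \lesssim\int_0^{r'T}\big(\norm\phi_{H^k(B_{r'})}
 +f^{1/2}\norm\rho_{H^{k-1}(B_{r'})}\big)\norm\phi_{H^{k+1}(B_{r'})}\,d\tau.
\]

To treat the nonlocal term, let $\zeta\in C_0^\infty(B_{r'})$ be a cutoff equal
to one on $B_{(r+3r')/4}$, and put $\ti p=\p^\beta(\zeta\rho)$. The kernel is
smooth away from the origin. So, after integration by parts, the contribution of
$K*\p^\beta((1-\zeta)\rho)$ to $\int\chi^2p\,K*p\,dy$ is
$\lesssim\norm\rho_{L^1}^2$. The remaining part is
\[
 \int\chi^2\ti p\,K*\ti p\,dy=c_\g\norm{\Lambda^{-\mu}(\chi p)}^2
 +\frac12\iint(\chi(y)-\chi(y'))^2K(y-y')\ti p(y)\ti p(y')\,dy\,dy'.
\]
In the last integral, integrate by parts once in $y$ and once in $y'$. The new
kernel is $\lesssim|y-y'|^{-\g}$, which is locally integrable. By Young's
inequality, the integral is $\lesssim\norm\rho_{H^{k-1}(B_{r'})}^2$ in absolute
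value.

\textbf{Step 3: iteration.} Put
\[
 P(r)=\int_0^{rT}\norm\phi_{H^{k+1}(B_r)}^2\,d\tau,\qquad
 Q(r)=\int_0^{rT}f\norm\rho_{H^{k-1}(B_r)}^2\,d\tau.
\]
By interpolation and \eqref{eq:small},
$\int_0^{r'T}\norm\phi_{H^k(B_{r'})}^2\lesssim P(r')^{k/(k+1)}$. Also
$\norm{\p^\beta(\chi\rho)-\chi p}\lesssim\norm\rho_{H^{k-1}(B_{r'})}$. Summing
\eqref{eq:cacc} over $|\beta|=k$ and using $\rho\ge1/M$, we obtain
\begin{multline*}
 P(r)+\int_0^{rT}f\norm{\chi\rho}_{H^{k-\mu}}^2\,d\tau\\
 \lesssim1+Q(r')+P(r')^{1/2}\big(Q(r')+P(r')^{k/(k+1)}\big)^{1/2}.
\end{multline*}
Because $\mu<1$, we have $\omega:=(k-1)/(k-\mu)<1$. Interpolation between $L^2$
and $H^{k-\mu}$, followed by H\"older's inequality for the finite measure
$f\,d\tau$, gives
\[
 Q(r)^{1/\omega}\lesssim\int_0^{rT}f\norm{\chi\rho}_{H^{k-\mu}}^2\,d\tau.
\]
Therefore $\Psi=1+P+Q^{1/\omega}$ satisfies
\[
 \Psi(r)\le C(r'-r)^{-C}\Psi(r')^\vartheta,\qquad
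 \vartheta=\tfrac12+\tfrac12\max\big(\omega,\tfrac k{k+1}\big)<1.
\]
For $r_j=2-2^{-j}$ this reads
$\log\Psi(r_j)\le C(j+1)+\vartheta\log\Psi(r_{j+1})$. Since
$\Psi(r_j)\le\Psi(2)<\infty$, iteration gives $\Psi(1)\le C(k,M,T,r_0)$.

Finally, $\rho(0)=\rho(\tau)+\int_0^\tau\dv(\rho v)$. On $B_1$,
\eqref{eq:moser} and \eqref{eq:small} give
$\norm{\rho v}_{H^{k-1}}\lesssim f^{1/2}\norm\rho_{H^{k-1}}+\norm\phi_{H^k}$.
Averaging over $\tau\in[T/2,T]$ bounds $\norm{\rho(0)}_{H^{k-2}(B_1)}$. As $k$
is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
For $M\in\mathbb N$, let $\mathcal S_M$ be the set of $a_0\in H^\infty$ having
an Euler pair on $[0,1/M]$ that satisfies \eqref{eq:M}. By Lemma \ref{lem:pair}
and Baire's theorem, it suffices to show that each $\mathcal S_M$ is nowhere
dense.

Suppose that $\mathcal S_M$ is dense in a nonempty open set $\mathcal O$. After
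shrinking $\mathcal O$, there are a ball $B_2$ and $c>0$ such that $|a|^2\ge2c$
on $B_2$ for all $a\in\mathcal O$. For $a\in\mathcal O\cap\mathcal S_M$ we have
$|\p_\tau\rho|\lesssim M^2$. So $\rho\ge c$ on $[0,2T]\times B_2$, for some
$T=T(c,M)>0$. Lemma \ref{lem:smooth} gives $\norm{|a|^2}_{H^k(B_1)}\le C_k$ for
every $k$. By density, these bounds hold for all $a\in\mathcal O$.

Now fix $a\in\mathcal O$. For some large integer $k$ and all large $\ell$, the
function $a_\ell=a(1+\ell^{-k}\sin\ell y_1)$ lies in $\mathcal O$. But
$\norm{|a_\ell|^2}_{H^{k+1}(B_1)}\to\infty$ as $\ell\to\infty$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:3}
Write $\rho=|b_0|^2$, $v=\nabla\phi_0$, $V=\lambda K*\rho$ and $f=f_0$. Let
$X(\tau,y)$ be the flow of $v$. It transports $\rho_0\,dy$, where
$\rho_0=|a_0|^2$, to $\rho\,dy$. A prime denotes $d/d\tau$.

\begin{proof}[Proof of (1)]
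Here $X=y-\tau\lambda F_0\nabla V_0$. Let $H=-\lambda F_0\nabla^2V_0$. Then
\[
 \nabla^2\phi_0(\tau,X)=H(I+\tau H)^{-1}.
\]
The function $\lambda V_0$ is bounded and nonconstant, hence not concave. So the
supremum in the statement is positive and finite. Let $T_1$ be the claimed value
of $T^*$. On compact subintervals of $[0,T_1)$, $X$ is a diffeomorphism with
$\nabla X\ge cI$, and all derivatives of $\nabla\phi_0$ are bounded. By Lemma
\ref{lem:cont}, $T^*\ge T_1$. The displayed matrix is unbounded as
$\tau\uparrow T_1$, so $T^*=T_1$.
\end{proof}

\begin{proof}[Proof of (2) for $\lambda<0$]
We use the Riccati argument of \cite{CT}. Suppose $T^*=\infty$. Since
$\g\le n-2$, $\Delta V$ is a positive multiple of $|y|^{-\g-2}*\rho$, or of
$\rho$ if $\g=n-2$. Choose $y$ with $a_0(y)\ne0$. Then
$z=\Delta\phi_0(\tau,X(\tau,y))$ satisfies
\[
 z(0)=0,\qquad z'=-|\nabla^2\phi_0|^2-f\Delta V<-z^2/n\quad(\tau>0).
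\]
So $z(1)<0$, and $z$ tends to $-\infty$ in finite time, a contradiction.
\end{proof}

\begin{proof}[Proof of (2) for $\lambda>0$]
Suppose $T^*=\infty$. We compare the sign of $\phi_0$ with two convexity
estimates, of the types introduced by Morawetz \cite{Mor} and Graf \cite{Graf}.
Put
\[
 E_{\rm k}=\frac12\int\rho|v|^2,\qquad E_{\rm p}=\frac f2\int\rho V.
\]
Then $(E_{\rm k}+E_{\rm p})'=(\g-2)E_{\rm p}/\tau$. For each of the functions
$\Gamma(\tau,y)$ used below, symmetrizing the force term gives
\begin{multline}\label{eq:conv}
 \frac d{d\tau}\int\rho(\p_\tau\Gamma+v\cdot\nabla\Gamma)
 =\int\rho\,D^2_{\tau,y}\Gamma\big[(1,v),(1,v)\big]\\
 +\frac{\g\lambda f}2\iint
 \frac{(y-y')\cdot(\nabla\Gamma(y)-\nabla\Gamma(y'))}{|y-y'|^{\g+2}}
 \rho(y)\rho(y')\,dy\,dy'.
\end{multline}
Both integrands on the right are nonnegative when $\Gamma$ is convex.

\textbf{Step 1: $E_{\rm k}+E_{\rm p}$ is bounded on $[1,\infty)$.} This is clear
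if $\g\le2$. If $|y|a_0\in L^2$, then \eqref{eq:conv} with $\Gamma=|y|^2/2$ gives
$(\int\rho|y|^2/2)''=2E_{\rm k}+\g E_{\rm p}$. It follows that
\[
 \frac12\int\rho_0|\tau X'-X|^2+\tau^2E_{\rm p}
\]
is constant. Hence $(X/\tau)'=O(\tau^{-2})$ in $L^2(\rho_0\,dy)$. So $X/\tau$,
and then $X'$, is bounded in this space for $\tau\ge1$.

\textbf{Step 2: two convexity estimates.} Take $\Gamma=(1+|y|^2)^{1/2}$. Then
$\int\rho v\cdot\nabla\Gamma$ vanishes at $\tau=0$ and increases strictly. Thus,
for some $c_0>0$,
\begin{equation}\label{eq:low}
 \int\rho_0|X'|\ge c_0\qquad(\tau\ge1).
\end{equation}
Next take $\Gamma=(\tau^2+|y|^2)^{1/2}$. By Step 1, the quantity differentiated
in \eqref{eq:conv} is bounded. Fix $L>0$. For $|y|\le L\tau$ and
$|y-y'|\le\tau$, the numerator in \eqref{eq:conv} is at least
$c_L|y-y'|^2/\tau$. For $|y-y'|>\tau$ we have $fK(y-y')\le\tau^{-2}$. Therefore
\begin{equation}\label{eq:prop}
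 \int_1^\infty E_L(\tau)\frac{d\tau}\tau<\infty,\qquad
 \text{where }E_L=f\int_{|y|\le L\tau}\rho V.
\end{equation}

\textbf{Step 3: the action.} Since $\p_\tau\phi_0\le0$ and $\phi_0(0)=0$, we have
$\phi_0\le0$. On the other hand,
$\phi_0(T,X(T,y))=\int_0^T(|X'|^2/2-fV(\tau,X))\,d\tau$. So for every $y$,
\begin{equation}\label{eq:act}
 \int_0^T|X'|^2\,d\tau\le2\int_0^TfV(\tau,X)\,d\tau.
\end{equation}
Fix $A>1$, let $T\to\infty$, and set
\[
 \Omega=\Big\{y:\ |y|\le T,\ \int_0^T|X'|^2\,d\tau\le AT\Big\}.
\]
By Step 1 and Chebyshev's inequality, $\int_{\Omega^c}\rho_0\le C/A+o(1)$. For
$y\in\Omega$ and $T/A\le\tau\le T$ we have $|X|\le L\tau$, with $L=A(1+\sqrt A)$.
Hence \eqref{eq:act}, Step 1 and \eqref{eq:prop} give
\[
 \int_\Omega\rho_0\int_0^T|X'|^2
 \le4\int_0^{T/A}E_{\rm p}+2\int_{T/A}^TE_L\le\frac{CT}A+o(T).
\]
Applying the Cauchy--Schwarz inequality on $\Omega$ and on $\Omega^c$, we get
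\[
 \frac1T\int_0^T\!\!\int\rho_0|X'|\le CA^{-1/2}+o(1),
\]
with $C$ independent of $A$. For large $A$ this contradicts \eqref{eq:low}.
\end{proof}

\begin{proof}[Proof of (3)]
For $T<T^*$ apply Theorem \ref{thm:1}. Suppose that $\psi^\eps$ has WKB form
$a^\eps e^{iS^\eps/h}$ up to some $T\ge T^*$. Fix $\tau\in(0,T^*)$. Computing
$h\Im(\overline{\psi^\eps}\nabla\psi^\eps)$ from this form and from Theorem
\ref{thm:1}, we find
\[
 |b_0(\tau)|^2\big(\nabla S^\eps(\tau)-\nabla\phi_0(\tau)\big)\to0
 \quad\text{uniformly}.
\]
The set $\{b_0(\tau)\ne0\}$ is the image of $\{a_0\ne0\}$ under the flow, so it
is dense. Hence every local $C^\infty$ limit of $\nabla S^\eps(\tau)$ equals
$\nabla\phi_0(\tau)$. It follows that $\nabla\phi_0$ is bounded in every
$W^{s,\infty}$, uniformly on $(0,T^*)$. This contradicts Lemma \ref{lem:cont}.
\end{proof}

\end{document}
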